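\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem}{Theorem \ref{thm:main}}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\eps}{\epsilon}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pw}{\operatorname{pw}}
\newcommand{\tw}{\operatorname{tw}}
\newcommand{\poly}{\operatorname{poly}}

\title{Randomly coloring graphs of small pathwidth:\\ a short proof using two paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Vardi proved that the Single-Flaw dynamics samples proper colorings with $(1+\eps)\Delta$ colors in polynomial time on graphs of maximum degree $\Delta$ and logarithmic pathwidth. We give a short proof of this theorem, with a slightly better bound. The proof constructs no encoding of paths. It runs the same random path twice, with the endpoints exchanged, and bounds the joint distribution of the two runs.
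\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a graph with $n$ vertices and maximum degree $\Delta$. A map $\sigma:V\to\{1,\dots,k\}$ is a \emph{proper $k$-coloring} if no edge has the same color at both ends. When $k>\Delta$, such a coloring can be found greedily. Drawing one from a nearly uniform distribution is much harder.

The usual approach is the \emph{Glauber dynamics}, a Markov chain that recolors one random vertex at a time and keeps the coloring proper. Jerrum~\cite{Jerrum} proved that it mixes rapidly for $k>2\Delta$, and Vigoda~\cite{Vigoda} reached $k>11\Delta/6$ by way of another chain. For many years, results with $k$ close to $\Delta$ needed assumptions on the graph. One such result is due to Vardi~\cite{Vardi}. He introduced the \emph{Single-Flaw dynamics}, which tolerates monochromatic edges as long as they all share a vertex, and showed that it mixes rapidly with $(1+\eps)\Delta$ colors when the pathwidth is $O(\log n)$. Very recent preprints~\cite{Boban,Mizgerd} reach this number of colors on general graphs, by long arguments. Table~\ref{tab} compares these results.

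\subsection{Results}

We give a new proof of Vardi's theorem. The formal statement, with the explicit bound on the mixing time, is in Section~\ref{sec:sf}.

\begin{theorem}[Informal; Vardi~\cite{Vardi}]\label{thm:main}
Fix $\eps>0$ and let $k=\lceil(1+\eps)\Delta\rceil$. On graphs of pathwidth $O(\log n)$, the Single-Flaw dynamics mixes in polynomial time and yields a polynomial-time almost uniform sampler for proper $k$-colorings.
\end{theorem}

Every graph satisfies $\pw(G)=O(\tw(G)\log n)$, where $\pw$ and $\tw$ denote pathwidth and treewidth~\cite{KS}. This gives the following.

\begin{corollary}[Informal; Vardi~\cite{Vardi}]
The same conclusions hold on graphs of bounded treewidth.
\end{corollary}

Our bound has the same dependence on the pathwidth as the one in~\cite{Vardi}. Its polynomial factor is slightly smaller, and it also covers $k=\Delta+1$, where the Glauber dynamics need not be irreducible. The only result that the proof of Theorem~\ref{thm:main} quotes is the textbook bound on the mixing time in terms of the spectral gap.

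\begin{table}[t]
\centering\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{lllll}
\hline
Graph family & Colors & Dynamics & Mixing time & Reference\\
\hline
cutwidth $c$ & $k\ge\Delta+2$ & Glauber & $k^{c}\poly(n,k)$ & \cite{BKMP}\\
treewidth $t$ & $k\ge\Delta+2$ & Glauber & $n^{O(t^3)}$ & \cite{Heinrich}\\
$\Delta\ge\Delta_0(\eps)$ & $k\ge(1+\eps)\Delta$ & Glauber & $O_\eps(n\log n)$ & \cite{Boban}\\
any & $k\ge\Delta+2$ & Glauber & $\poly(n)$ & \cite{Mizgerd}\\
pathwidth $w$ & $k\ge\Delta+2$ & Single-Flaw & $\tilde O(wk^3n^6R^{2w})$ & \cite{Vardi}\\
pathwidth $w$ & $k\ge\Delta+1$ & Single-Flaw & $\tilde O(wk\Delta^3n^5R^{2w})$ & Here\\
\hline
\end{tabular}
\caption{Sampling with close to $\Delta$ colors. Here $R=k/(k-\Delta)$, and $\tilde O$ hides logarithms.}
\label{tab}
\end{table}

\subsection{Techniques}

A standard way to prove rapid mixing is to join two independent uniform states $\alpha,\beta$ by a short path that is not too likely to visit any given state~\cite{JS,DS,Sinclair}. The natural path overwrites $\alpha$ with $\beta$ one vertex at a time, so that it passes through hybrids of the two. Following Jerrum and Sinclair~\cite{JS}, one pairs each hybrid with its \emph{complement}, in which $\alpha$ and $\beta$ trade roles. The two together determine $(\alpha,\beta)$. If the complement is always a state, then no more paths pass through a given hybrid than there are states.

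For colorings, neither the hybrid nor its complement need be a state. Vardi repairs them in two different ways. The hybrid is repaired at random, and an induction over the layers of the resulting flow bounds the contribution of one pair $(\alpha,\beta)$. The complement is repaired deterministically, by a family of balanced maps from all colors onto the available ones. It then becomes one part of a three-part encoding, which is used to count the pairs.

Our observation is that the second construction is unnecessary. \emph{The complement of a hybrid on the way from $\alpha$ to $\beta$ is a hybrid on the way from $\beta$ to $\alpha$}, so a second run of the same random path already repairs it. At any moment, the two runs together display the colors of both endpoints at all but $\pw(G)$ vertices. An exceptional vertex hides two colors, which costs a factor $k^2$. It also displays two randomly drawn colors, which gains a factor $(k-\Delta)^2$. This accounts for the factor $(k/(k-\Delta))^{2\pw(G)}$ in the theorem.

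This argument is Lemma~\ref{lem:two}, which takes the place of Observation~3.2 through Lemma~3.5 in the arXiv version of~\cite{Vardi}. The chain, the vertex order, the random repair, the treatment of flawed endpoints and the sampling algorithm are Vardi's, with minor changes. The idea of looking at the last time each vertex was recolored comes from his Claim~3.3.

\subsection{Related work}

Berger, Kenyon, Mossel and Peres~\cite{BKMP} used deterministic paths of a similar shape to bound the mixing time of the Glauber dynamics in terms of cutwidth. Paths that follow a linear layout of the graph have also been used for other models~\cite{BK,DGM}.

For colorings of graphs of bounded treewidth, there are recursive proofs by Heinrich~\cite{Heinrich}, Eppstein and Frishberg~\cite{EF} and Chen~\cite{Chen}. Their bounds have the treewidth in the exponent of $n$, so they do not give Theorem~\ref{thm:main}. Neither does the usual dynamic program, which takes time $k^{O(\pw(G))}\poly(n)$, because $k$ may grow with $n$.

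Mizgerd~\cite{Mizgerd} shows that the Glauber dynamics mixes rapidly on every graph when $k\ge\Delta+2$, and reports an independent proof by Shao and Shi. Boban et al.~\cite{Boban} obtain optimal mixing for $k\ge(1+\eps)\Delta$ and large $\Delta$. A polynomial-time sampler therefore no longer requires an assumption on the width. The proofs in~\cite{Mizgerd} and~\cite{Boban} each run to dozens of pages; the first uses Fourier analysis of an auxiliary chain, and the second uses spectral independence. We use none of these results.

\section{Preliminaries}

Write $[m]=\{1,\dots,m\}$. Throughout, $G$ has at least one edge, $k\ge\Delta+1$, and
\[
w=\pw(G),\qquad R=\frac{k}{k-\Delta},\qquad M=2n\Delta .
\]
In particular $w\ge1$ and $1\le\Delta\le n-1$.

\subsection{Colorings}

Let $\C$ be the set of proper $k$-colorings. Let $\Omega\supseteq\C$ be the set of maps $\sigma:V\to[k]$ for which some vertex lies on all monochromatic edges. The elements of $\Omega\setminus\C$ are called \emph{singly-flawed}. A color is \emph{available} to a vertex if none of its neighbors has that color. At least $k-\Delta$ colors are always available.

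\begin{lemma}\label{lem:repair}
There is a map $\alpha\mapsto\bar\alpha$ from $\Omega$ to $\C$ that changes the color of at most one vertex, and under which each proper coloring has at most $M$ preimages.
\end{lemma}

\begin{proof}
If $\alpha$ is proper, let $\bar\alpha=\alpha$. Otherwise, fix a vertex that lies on all monochromatic edges and give it its least available color. In this case $\alpha$ is recovered from $\bar\alpha$ by giving some vertex the color of one of its neighbors. Hence there are at most $1+n\Delta\le M$ preimages.
\end{proof}

\subsection{Markov chains and rapid mixing}

Let $P$ be a symmetric, irreducible transition matrix on $\Omega$ with $P(\sigma,\sigma)\ge1/2$ for all $\sigma$. Its stationary distribution $\pi$ is uniform. The total variation distance between distributions $\mu$ and $\nu$ is $\max_{A\subseteq\Omega}|\mu(A)-\nu(A)|$. For $0<\delta<1$, the \emph{mixing time} $\tau(\delta)$ is the first time from which the chain is within total variation distance $\delta$ of $\pi$, whatever its initial state.

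We use the spectral gap bound in the following form. Its hypothesis says that the gap is at least $1/\rho$.

\begin{theorem}[{see \cite[Chapters 12 and 13]{LP}}]\label{thm:gap}
Let $\alpha,\beta$ be independent samples from $\pi$. If every $f:\Omega\to\mathbb{R}$ satisfies
\begin{equation}\label{eq:poincare}
\E\big[(f(\alpha)-f(\beta))^2\big]\le\rho\sum_{\sigma,\sigma'\in\Omega}\pi(\sigma)P(\sigma,\sigma')\,(f(\sigma)-f(\sigma'))^2,
\end{equation}
then $\tau(\delta)\le\lceil\rho\ln(|\Omega|/\delta)\rceil$.
\end{theorem}

\subsection{Pathwidth and vertex separation}

A \emph{path decomposition} of $G$ is a sequence of subsets of $V$, called bags, such that each vertex lies in a nonempty interval of consecutive bags and in no others, and each edge lies within some bag. The \emph{pathwidth} is the least $w$ for which there is a path decomposition with bags of size at most $w+1$. We need the easy half of Kinnersley's theorem~\cite{Kinnersley}, and include its proof.

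\begin{lemma}\label{lem:order}
The vertices can be numbered $1,\dots,n$ so that, for every $0\le j\le n$, the set
\[
S_j=\{u>j: u\text{ has a neighbor }i\le j\}
\]
has at most $w$ elements. In particular, $|E|\le nw$.
\end{lemma}

\begin{proof}
Take an optimal path decomposition, and number the vertices in the order of their last bags, breaking ties arbitrarily. The set $S_0$ is empty. For $j\ge1$, let $B$ be the last bag containing $j$, and let $u\in S_j$. Since $u$ shares a bag with some $i\le j$, it occurs in $B$ or earlier. Since $u>j$, it also occurs in $B$ or later. Hence $S_j\subseteq B\setminus\{j\}$. Finally, each edge $\{j,u\}$ with $j<u$ has $u\in S_j$, so $|E|\le nw$.
\end{proof}

We fix this numbering. It is used only in the analysis.

\section{Single-Flaw dynamics}\label{sec:sf}

The Single-Flaw dynamics~\cite{Vardi} has state space $\Omega$. With probability $1/2$ it stays where it is. Otherwise it picks $(v,c)\in V\times[k]$ uniformly, and gives $v$ the color $c$ provided that the result lies in $\Omega$. Thus
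\begin{equation}\label{eq:P}
P(\sigma,\sigma')=\frac1{2kn}\qquad\text{whenever $\sigma,\sigma'\in\Omega$ differ at exactly one vertex,}
\end{equation}
and $P$ is symmetric. The rest of this section proves the following lemma.

\begin{lemma}\label{lem:main}
The Single-Flaw dynamics is irreducible and satisfies~\eqref{eq:poincare} with $\rho=96\,wk\Delta^3n^4R^{2w}$.
\end{lemma}

We first deduce the formal version of the theorem. Its second bound is the one stated in~\cite{Vardi}.

\begin{maintheorem}
For every $k\ge\Delta+1$, the Single-Flaw dynamics has mixing time
\begin{equation}\label{eq:mix}
\tau(\delta)\le\Big\lceil 96\,wk\Delta^3n^4R^{2w}\big(n\ln k+\ln\delta^{-1}\big)\Big\rceil .
\end{equation}
In particular, if $\eps>0$ and $k=\lceil(1+\eps)\Delta\rceil$, then, with an absolute implied constant,
\[
\tau(\delta)=O\Big(\pw(G)\,(1+\eps)^3\Delta^3n^5\Big(\frac{1+\eps}{\eps}\Big)^{2\pw(G)}\big(n\log n+\ln\delta^{-1}\big)\Big).
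\]
For fixed $\eps$ and $\pw(G)=O(\log n)$, this is polynomial in $n$ and $\ln\delta^{-1}$.
\end{maintheorem}

\begin{proof}
Theorem~\ref{thm:gap}, Lemma~\ref{lem:main} and $|\Omega|\le k^n$ give~\eqref{eq:mix}. If $k=\lceil(1+\eps)\Delta\rceil$, then $R\le(1+\eps)/\eps$ and $k\le(1+\eps)n$, and hence $\ln k\le2(1+\eps)\ln n$. Substituting these gives the second bound.
\end{proof}

\subsection{Canonical paths}

To \emph{refresh} a vertex is to give it a uniformly random available color, possibly the one it already has. Given $\alpha,\beta\in\Omega$, the \emph{random path from $\alpha$ to $\beta$} is defined as follows.
\begin{enumerate}
\item Step from $\alpha$ to $\bar\alpha$.
\item For $j=1,\dots,n$, perform \emph{phase $j$}: give vertex $j$ the color $\bar\beta(j)$, and then refresh the neighbors $u>j$ of $j$, one at a time, in increasing order.
\item Step from $\bar\beta$ to $\beta$.
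\end{enumerate}
Vertex $j$ keeps the color $\bar\beta(j)$ through all later phases, so the last phase does end at $\bar\beta$. We count every step, including those that change nothing. The path therefore has length
\[
\ell=n+|E|+2\le3nw .
\]
The phases follow a \emph{fixed schedule}: which vertex is recolored at each step, and whether that step is a refresh, depend only on the numbered graph. Each vertex is scheduled at most $\Delta+1$ times.

\begin{lemma}\label{lem:valid}
The path stays in $\Omega$. In particular, the chain is irreducible.
\end{lemma}

\begin{proof}
Suppose that phase $j$ starts at a proper coloring, as phase $1$ does. After its first step, the vertices $1,\dots,j$ agree with the proper coloring $\bar\beta$, so every monochromatic edge joins $j$ to a neighbor $u>j$. Refreshing $u$ leaves no monochromatic edge at $u$ and affects no other edge. Hence the phase stays in $\Omega$ and ends at a proper coloring.
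\end{proof}

\subsection{Bounding the flow}

Let $\alpha,\beta$ be independent and uniform in $\Omega$, and let $X_0,\dots,X_\ell$ be the random path from $\alpha$ to $\beta$.

\begin{lemma}\label{lem:two}
For all $0\le t\le\ell$ and $\sigma\in\Omega$, we have $\Pr[X_t=\sigma]\le M^2R^{2w}\,\pi(\sigma)$.
\end{lemma}

\begin{proof}
The states $X_0$ and $X_\ell$ are uniform, so assume $0<t<\ell$. Let $Y_0,\dots,Y_\ell$ be the random path from $\beta$ to $\alpha$, run with new randomness for its refreshes. We fix $\eta\in\Omega$ and bound the probability of the event
\[
\mathcal{A}=\{X_t=\sigma,\ Y_t=\eta\}.
\]

Let $j$ be the number of phases begun in the first $t$ steps, and let $S$ be the set of vertices $u>j$ refreshed in those steps. Both are determined by the schedule, so they are not random and are the same for the two paths. Since $S\subseteq S_j$, we have $|S|\le w$. For $v\notin S$,
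\[
\big(X_t(v),Y_t(v)\big)=
\begin{cases}
\big(\bar\beta(v),\bar\alpha(v)\big)&\text{if }v\le j,\\
\big(\bar\alpha(v),\bar\beta(v)\big)&\text{if }v>j.
\end{cases}
\]
Thus $\mathcal{A}$ determines $\bar\alpha$ and $\bar\beta$ outside $S$. By Lemma~\ref{lem:repair}, at most $M^2k^{2|S|}$ pairs $(\alpha,\beta)$ are consistent with $\mathcal{A}$.

Condition on one such pair. For $\mathcal{A}$ to occur, the last refresh up to time $t$ of each $u\in S$ must return $\sigma(u)$ on the first path and $\eta(u)$ on the second. These are $2|S|$ distinct refreshes, at positions fixed by the schedule. Whatever has happened before it, a refresh returns a prescribed color with probability at most $1/(k-\Delta)$. By the chain rule, all of them do so with probability at most $(k-\Delta)^{-2|S|}$. Therefore
\[
\Pr[\mathcal{A}]\le\frac{M^2k^{2|S|}}{|\Omega|^2}\cdot\frac1{(k-\Delta)^{2|S|}}\le\frac{M^2R^{2w}}{|\Omega|^2}.
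\]
By Lemma~\ref{lem:valid}, $Y_t$ always lies in $\Omega$. Summing over the $|\Omega|$ values of $\eta$ completes the proof.
\end{proof}

\subsection{Mixing time}

What remains is the usual Cauchy--Schwarz step of the path method~\cite{DS,Sinclair}.

\begin{proof}[Proof of Lemma~\ref{lem:main}]
For distinct $\sigma,\sigma'\in\Omega$, let $F(\sigma,\sigma')$ be the expected number of steps of the path that go from $\sigma$ to $\sigma'$. It is zero unless the two states differ at a single vertex $v$. In that case at most $\Delta+3$ steps can contribute: the first, the last, and those at which $v$ is scheduled. By Lemma~\ref{lem:two}, each contributes at most $M^2R^{2w}\pi(\sigma)$. With~\eqref{eq:P}, this gives
\[
F(\sigma,\sigma')\le2kn(\Delta+3)M^2R^{2w}\,\pi(\sigma)P(\sigma,\sigma').
\]
Now write $f(\alpha)-f(\beta)$ as a telescoping sum along the path. By the Cauchy--Schwarz inequality,
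\[
\E\big[(f(\alpha)-f(\beta))^2\big]
\le\ell\sum_{t=0}^{\ell-1}\E\big[(f(X_t)-f(X_{t+1}))^2\big]
=\ell\sum_{\sigma\ne\sigma'}F(\sigma,\sigma')\,(f(\sigma)-f(\sigma'))^2 .
\]
Hence~\eqref{eq:poincare} holds with the constant
\[
\ell\cdot2kn(\Delta+3)M^2R^{2w}\le3nw\cdot2kn\cdot4\Delta\cdot4n^2\Delta^2\cdot R^{2w}=96\,wk\Delta^3n^4R^{2w}.\qedhere
\]
\end{proof}

\begin{remark}
If $k\ge\Delta+2$, the argument also applies to the Glauber dynamics, that is, to the same chain with $\C$ in place of $\Omega$. Clear the way for each vertex before recoloring it, as in~\cite{BKMP}: in phase $j$, first refresh the neighbors $u>j$ using only available colors other than $\beta(j)$, and then give $j$ the color $\beta(j)$. Every state on this path is proper, and the two end steps and the factor $M^2$ disappear. Each refresh has at least $k-\Delta-1$ outcomes. During phase $j$, the refreshed vertices that still await their final color lie in $S_j\cup\{j\}$. So~\eqref{eq:poincare} holds with
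\[
\rho=2kn\,(n+|E|)(\Delta+1)\Big(\frac{k}{k-\Delta-1}\Big)^{2w+2}.
\]
\end{remark}

\section{The sampling algorithm}

A run of the chain may end at a singly-flawed coloring, in which case we start again. The algorithm receives $G$, $k$, an error bound $0<\delta<1$ and an upper bound on $w$, which it uses only to evaluate~\eqref{eq:mix}.
\begin{enumerate}
\item Find a proper coloring $\sigma_0$ greedily.
\item Make $T=\lceil2M\ln(2/\delta)\rceil$ independent runs of the chain from $\sigma_0$. The length of each run is the bound that~\eqref{eq:mix} gives for $\tau(\delta/(4M))$.
\item Output the final state of the first run that ends in $\C$. If no run does, output $\sigma_0$.
\end{enumerate}

\begin{theorem}
The output is a proper coloring whose distribution is within total variation distance $\delta$ of the uniform distribution on $\C$. If $k=\lceil(1+\eps)\Delta\rceil$ for a fixed $\eps>0$ and the bound on the pathwidth is $O(\log n)$, then the running time is polynomial in $n$ and $\ln\delta^{-1}$.
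\end{theorem}

\begin{proof}
The running time follows from~\eqref{eq:mix}. Let $\nu$ be the distribution of the final state of one run. Lemma~\ref{lem:repair} gives $\pi(\C)\ge1/M$, so $\nu(\C)\ge1/(2M)$. The probability that no run ends in $\C$ is therefore at most $e^{-T/(2M)}\le\delta/2$. Given that some run does, the output has distribution $\nu(\,\cdot\mid\C)$. For every $A\subseteq\C$,
\[
\left|\frac{\nu(A)}{\nu(\C)}-\frac{\pi(A)}{\pi(\C)}\right|
\le\frac{\nu(A)}{\nu(\C)}\cdot\frac{|\pi(\C)-\nu(\C)|}{\pi(\C)}+\frac{|\nu(A)-\pi(A)|}{\pi(\C)}
\le2M\cdot\frac{\delta}{4M}=\frac\delta2 .
\]
The two errors add up to at most $\delta$.
\end{proof}

\end{document}
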